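\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\mathrm{LG}(n)}
\newcommand{\SYT}{\mathsf{SYT}}
\newcommand{\DOM}{\mathsf{DOM}}
\newcommand{\RST}{\mathsf{RST}}
\newcommand{\DST}{\mathsf{DST}}
\newcommand{\AST}{\mathsf{AST}}
\newcommand{\bolda}{\mathbf{a}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title{Even Wronskians and the uniqueness of\\ the marvellous embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

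\begin{document}
\maketitle

\begin{abstract}
Purbhoo found a copy of the Lagrangian Grassmannian $\LG$ in
$\Gr(n,2n{+}1)$ on which the Wronskian is always an even polynomial.
We decompose the whole locus of points with even Wronskian, in every
Grassmannian. It has at most three irreducible components: a product of
two Grassmannians, Purbhoo's variety, and one more. When the roots of the
Wronskian lie on a circle, we determine which Young tableaux label the
points of each component. It follows that evenness of the Wronskian
alone characterizes Purbhoo's variety among the copies of $\LG$ in
$\Gr(n,2n{+}1)$. We also explain why this variety exists, using
Lagrange's bilinear concomitant.
\end{abstract}

\section{Introduction}

This paper describes the spaces of polynomials whose Wronskian is even.
The obvious examples have a basis of even and odd polynomials.
Purbhoo~\cite{Pur18} discovered a second family, parametrized by a
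Lagrangian Grassmannian, whose members need have no such basis.
We show that there is no third special family, in any Grassmannian:
all the remaining examples lie on one irreducible variety.

Fix integers $2\le d\le e$, and put $N:=de$ and $M:=\lfloor N/2\rfloor$.
Let $\SYT$ be the set of standard Young tableaux of the $d\times e$
rectangle. For $T\in\SYT$, let $T^*$ be obtained by rotating $T$ through
$180^\circ$ and replacing each entry $k$ by $N+1-k$. We need four subsets
of $\SYT$. The first two are defined for every rectangle.
\begin{itemize}
\item $T\in\DOM$ is a \defn{domino tableau} if $2k-1$ and $2k$ are
adjacent for all $k\le M$.
\item $T\in\RST$ is \defn{rotationally symmetrical} if $T=T^*$.
\end{itemize}
The other two are defined when $e=d+1$, and are taken to be empty otherwise.
\begin{itemize}
\item $T\in\DST$ is \defn{diagonally symmetrical} if for all $k\le M$,
the entries $2k-1$ and $2k$ occupy two boxes $(i,j)$ and $(j,i+1)$ with
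$i\ge j$, in either order.
\item $T\in\AST$ is \defn{antidiagonally symmetrical} if, whenever $k\le M$
is in box $(i,j)$, the entry $N+1-k$ is in box $(d+1-j,\,d+2-i)$.
\end{itemize}
See Figure~\ref{fig:tableaux} for examples.

\begin{figure}[tb]
\[
\begin{array}{|c|c|c|c|}\hline
1&2&3&7\\\hline 4&5&8&9\\\hline 6&10&11&12\\\hline\end{array}
\qquad
\begin{array}{|c|c|c|c|}\hline
1&2&3&10\\\hline 4&5&8&11\\\hline 6&7&9&12\\\hline\end{array}
\qquad
\begin{array}{|c|c|c|c|}\hline
1&2&3&7\\\hline 4&5&8&10\\\hline 6&9&11&12\\\hline\end{array}
\]
\caption{A tableau in $\RST$, a tableau in $\AST$, and a tableau in neither.}
\label{fig:tableaux}
\end{figure}

Let $X:=\Gr(d,\CC_{d+e-1}[z])$ be the Grassmannian of $d$-dimensional
spaces of polynomials of degree less than $d+e$. Taking the Wronskian of
a basis defines the \defn{Wronski map}
\[
\Wr:X\to\PP(\CC_N[z]),
\]
which is finite and flat of degree $|\SYT|$ \cite{EH83}.
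If the roots of $h\in\CC_N[z]$ lie on a circle in $\CP^1$, there is a
surjection $T\mapsto x_T$ from $\SYT$ to $\Wr^{-1}(h)$. It is a bijection
when the roots are distinct (see Section~\ref{sec:background}).
The main theorem of \cite{Pur18} is the following.

\begin{theorem}[Purbhoo]\label{thm:purbhoo}
If $(d,e)=(n,n+1)$, there is a subvariety $\Omega\subset X$, isomorphic to
$\LG$, on which the Wronskian is even. Let $h$ be an even polynomial with
roots on a circle $\Gamma=-\Gamma$. The points of $\Omega$ over $h$ are
the $x_T$ with $T\in\DST$ if $\Gamma$ passes through $0$ and $\infty$,
and the $x_T$ with $T\in\AST$ otherwise.
\end{theorem}

Let $P\cong\PP^M$ be the projective space of even polynomials in $\CC_N[z]$,
and consider the scheme
\[
E:=\Wr^{-1}(P).
\]
Theorem~\ref{thm:purbhoo} concerns one component of $E$, for one family of
rectangles. Our main result finds all the components, for all rectangles.
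Let $\Phi\subset X$ be the variety of spaces spanned by $\lceil d/2\rceil$
even polynomials and $\lfloor d/2\rfloor$ odd ones. Put
$\Omega:=\emptyset$ if $e\ne d+1$.

\begin{theorem}\label{thm:main}
The scheme $E$ is reduced, and its irreducible components are:
\begin{enumerate}[(i)]
\item the product of Grassmannians $\Phi$;
\item the Lagrangian Grassmannian $\Omega$, if $e=d+1$;
\item exactly one further component $R$, unless $(d,e)$ is $(2,2)$ or
$(2,3)$, in which cases there is none.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tableaux}
Let $h$ be an even polynomial with roots on a circle $\Gamma=-\Gamma$.
The points of each component over $h$ are the $x_T$ with $T$ in the
following set.
\[
\begin{array}{l|ccc}
 & \Phi & \Omega & R\\\hline
0,\infty\in\Gamma & \DOM & \DST & \SYT\setminus(\DOM\cup\DST)\\
0,\infty\notin\Gamma & \RST & \AST & \SYT\setminus(\RST\cup\AST)
\end{array}
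\]
\end{theorem}

For example, in $\Gr(3,7)$ the three components have degrees $30$, $16$
and $416$ over $P$. Our assumption $2\le d\le e$ loses nothing. For $d=1$
we have $E=\Phi$, and interchanging $d$ and $e$ does not change the Wronski
map (see Lemma~\ref{lem:concomitant}).

It is remarked in \cite[Section 5]{Pur18} that $\Omega$ is unique if one
prescribes all the conclusions of Theorem~\ref{thm:purbhoo}. In fact the
first conclusion suffices.

\begin{corollary}\label{cor:unique}
For $n\ge2$, $\Omega$ is the only subvariety of $\Gr(n,\CC_{2n}[z])$ that
is isomorphic to $\LG$ and on which the Wronskian is even.
\end{corollary}

The same section of \cite{Pur18} asks why $\Omega$ exists at all, and
we give an answer. Up to a shift of exponents, $\Omega$ consists of
subspaces of the solution space of a self-adjoint differential equation.
Its symplectic form is the standard one on that solution space, twisted by
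$z\mapsto-z$.

The new content of Theorems~\ref{thm:main} and~\ref{thm:tableaux} is the
irreducibility of $R$. The points fixed by an involution, which account
for $\Phi$, were studied and enumerated in \cite{Pur13}. To prove
irreducibility we write the involution as $u\mapsto 1/u$. The roots of an
even polynomial can then all be given different orders of magnitude, and
the monodromy can be computed with loops like those in \cite{Pur10}. This
turns the problem into one about pairs of tableaux. The closest earlier
work on that problem is by Liao and Rybnikov~\cite{LR}, who determined the
orbits of the cactus group on such pairs. Their two exceptional orbits,
the equal pairs and the transposed pairs, are the local shadows of $\Phi$
and $\Omega$.

Section~\ref{sec:background} states the results we use.
Section~\ref{sec:special} treats $\Phi$ and $\Omega$.
Section~\ref{sec:monodromy} computes the monodromy that we need, and
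Section~\ref{sec:pairs} studies its action on pairs of tableaux.
The results above are proved in Section~\ref{sec:third}.
Section~\ref{sec:remarks} discusses other symmetries and what remains open.

\section{Background}\label{sec:background}

For a partition $\lambda$ inside the rectangle, $\lambda^\vee$ denotes its
complement, $\lambda^t$ its conjugate, and
$J(\lambda):=\{\lambda_{d+1-i}+i-1\mid 1\le i\le d\}$.
The \defn{content} of a box $p=(i,j)$ is $c(p):=j-i$, and the
\defn{distance} between boxes $p$ and $q$ is $|c(p)-c(q)|$.
In a standard tableau, entries that differ by $1$ or $2$ have different
contents, and consecutive entries are at distance $1$ exactly when they are
adjacent. A \defn{corner} of $\lambda$ is a removable box. The contents of
the corners interlace those of the addable boxes. A \defn{hook} is a
partition that does not contain the box $(2,2)$.

Let $x\in X$ and $a\in\CP^1$. The orders of vanishing at $a$ of the
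non-zero elements of $x$ form a set $J(\lambda)$, and we call $\lambda$ the
\defn{type} of $x$ at $a$. Then $a$ is a root of $\Wr(x)$ of multiplicity
$|\lambda|$. (A drop in degree counts as vanishing at $\infty$.) The
Schubert variety $X_\lambda(a)$ is the closure of the set of points of type
$\lambda$ at $a$. All of this is equivariant under M\"obius
transformations. The point $v_\lambda:=\langle z^j\mid j\in J(\lambda)\rangle$
has type $\lambda$ at $0$ and type $\lambda^\vee$ at $\infty$. In Pl\"ucker
coordinates \cite[Proposition 2.3]{Pur10},
\begin{equation}\label{eqn:plucker}
\Wr(x;z)=\sum_\lambda \Delta_\lambda\,p_\lambda(x)\,z^{|\lambda|},
\qquad
\Delta_\lambda:=\prod_{i<j\in J(\lambda)}(j-i).
\end{equation}

\begin{theorem}[Mukhin--Tarasov--Varchenko \cite{MTV}]\label{thm:MTV}
If $a_1,\dots,a_k$ are distinct points on a circle and
$|\lambda^{(1)}|+\dots+|\lambda^{(k)}|=N$, then the intersection
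$\bigcap_i X_{\lambda^{(i)}}(a_i)$ is finite and transverse.
\end{theorem}

For $\mu\subseteq\nu$, put $X_{\nu/\mu}:=X_\mu(0)\cap X_{\nu^\vee}(\infty)$.
If $\bolda\subset\CC^\times$ has $|\nu/\mu|$ elements, put
$X_{\nu/\mu}(\bolda):=X_{\nu/\mu}\cap\bigcap_{a\in\bolda}X_{(1)}(a)$.
This is a finite scheme, whose length is the number of standard tableaux of
shape $\nu/\mu$. Call $\bolda$ \defn{regular} if it is reduced for every
such $\nu/\mu$. Singletons and real sets are regular.

\begin{theorem}[Speyer \cite{Spe}]\label{thm:gluing}
Let $\bolda_1,\dots,\bolda_k$ be regular sets, possibly empty, with
$|\nu/\mu|$ elements in total. If the ratios $|\tau_i/\tau_{i+1}|$ are small
enough, then $X_{\nu/\mu}(\tau_1\bolda_1\cup\dots\cup\tau_k\bolda_k)$ is
reduced and is in bijection with
\[
\bigsqcup\
\prod_{i=1}^k X_{\lambda^{(i)}/\lambda^{(i-1)}}(\bolda_i).
\]
The union is over chains
$\mu=\lambda^{(0)}\subseteq\dots\subseteq\lambda^{(k)}=\nu$ with
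$|\lambda^{(i)}/\lambda^{(i-1)}|=|\bolda_i|$.
The point $x$ corresponds to $(y_1,\dots,y_k)$ if
$\{f(\tau_iz)\mid f\in x\}$ tends to $y_i$ as the ratios tend to $0$.
The bijection is continuous in all the data, and the bound on the ratios is
locally uniform in the $\bolda_i$.
\end{theorem}

This is the following case of \cite[Theorems 1.1 and 1.2]{Spe}. Schubert
intersections extend to a finite flat family over $\overline M_{0,r}$. Over
a chain of lines with $\bolda_i$ on the $i$th line, the points of the fibre
are those displayed. Their number is the degree of the family, so the
family is unramified nearby. (For an empty $\bolda_i$, use a marked point
carrying the empty partition. Then $y_i=v_{\lambda^{(i)}}$.)

We say that roots $a_1,\dots,a_N$ are \defn{spread} if all the ratios
$|a_k/a_{k+1}|$ are sufficiently small. Theorem~\ref{thm:gluing}, applied to
singletons, labels the points over spread roots by chains of partitions,
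that is, by tableaux. We write $x_T$ for the point labelled $T$.
Real roots with $0<|a_1|<\dots<|a_N|$ can be spread out without changing
their signs or this order. By Theorem~\ref{thm:MTV}, $x_T$ is therefore
defined for them as well. This is the correspondence of \cite{EG,Pur10}.

For a circle $\Gamma=-\Gamma$ we first rescale $z$, so that $\Gamma$ is the
real line or the unit circle. In the second case we use the coordinate
\begin{equation}\label{eqn:u}
u:=\frac{z-1}{z+1},
\end{equation}
in which $\Gamma$ is the imaginary axis. Ties in absolute value and repeated
roots are handled by taking limits. For an even polynomial with repeated
roots, the limit is taken through even polynomials with distinct roots on
$\Gamma$. Theorem~\ref{thm:tableaux} holds for every such choice, and in
particular for the conventions of \cite{Pur18}.

Finally, let the entries $k,k+1,k+2$ of $T$ occupy boxes $p,b,q$.
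The \defn{elementary dual equivalence} \cite{Hai} on these entries exchanges
$k$ and $k+1$ if $c(q)$ lies between $c(p)$ and $c(b)$. It exchanges $k+1$
and $k+2$ if $c(p)$ lies between $c(b)$ and $c(q)$. Otherwise it is not defined.

\begin{theorem}[{\cite[Section 6]{Pur10}; see also \cite[Theorem 2.5]{Pur18}}]
\label{thm:dual}
Suppose $T$ and $T'$ differ by an elementary dual equivalence on
$k,k+1,k+2$. Let $a_k,a_{k+1},a_{k+2}$ come together at a point $a$, among
positive roots $a_1<\dots<a_N$. Then $x_T$ and $x_{T'}$ have the same limit,
and it has type $(2,1)$ at $a$.
\end{theorem}

\section{The two special components}\label{sec:special}

The map $E\to P$ is finite and flat, so every component of $E$ has dimension
$M$ and maps onto $P$. By Theorem~\ref{thm:MTV}, some fibres are reduced.
Since $E$ is a local complete intersection, it follows that $E$ is reduced.
A point of a reduced fibre is a smooth point of $E$, so it lies on exactly
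one component.

Let $\sigma$ be the involution of $X$ induced by $z\mapsto-z$. Its fixed
locus is a disjoint union of products of two Grassmannians, and $\Phi$ is
the one containing $\CC_{d-1}[z]$. On the fixed locus the Wronskian is even
or odd. The parity is locally constant, and $\Wr(\CC_{d-1}[z])=1$, so
$\Phi\subset E$. Moreover
\[
\dim\Phi=\lceil\tfrac d2\rceil\big(\lceil\tfrac{d+e}2\rceil-\lceil\tfrac d2\rceil\big)
+\lfloor\tfrac d2\rfloor\big(\lfloor\tfrac{d+e}2\rfloor-\lfloor\tfrac d2\rfloor\big)=M,
\]
so $\Phi$ is a component of $E$.

\begin{lemma}\label{lem:fixed}
A point of a reduced fibre of $E\to P$ is fixed by $\sigma$ if and only if
it lies on $\Phi$.
\end{lemma}

\begin{proof}
The involution preserves each fibre, and $E\to P$ is a local isomorphism at
the given point. If $\sigma$ fixes the point, it therefore fixes the whole
component through it. That component maps onto $P$, so it contains
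$\CC_{d-1}[z]$, the only point with Wronskian $1$. Hence it is $\Phi$.
The converse is clear.
\end{proof}

We turn to $\Omega$. Let $S$ be a set of $r$ integers, and put
$Q(t):=\prod_{s\in S}(t-s)$ and $\vartheta:=z\frac{d}{dz}$. The space
$V_S:=\langle z^s\mid s\in S\rangle$ is the kernel of $Q(\vartheta)$, and
$V_{-S}$ is the kernel of the adjoint operator. Writing $f=\sum f_sz^s$,
we pair these spaces by
\[
\langle f,g\rangle:=\sum_{s\in S}Q'(s)\,f_s\,g_{-s}.
\]
This is Lagrange's bilinear concomitant, and the next lemma is classical.
For its use with the Wronski map see \cite{HSZ,HuSZ}. Bilinear forms twisted
by $z\mapsto-z$ also occur in the cyclotomically self-dual spaces of
\cite{VY}.

\begin{lemma}\label{lem:concomitant}
If a subspace $x\subset V_S$ has type $\lambda$ at $a\in\CC^\times$, then
$x^\perp\subset V_{-S}$ has type $\lambda^t$ at $a$. In particular, the
Wronskians of $x$ and $x^\perp$ have the same roots in $\CC^\times$, with
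the same multiplicities.
\end{lemma}

\begin{proof}
Write $\frac{Q(s)-Q(t)}{s-t}=\sum_{i+j<r}\gamma_{ij}s^it^j$. For $f\in V_S$
and $g\in V_{-S}$, the function
\[
\sum_{i+j<r}\gamma_{ij}\,(\vartheta^if)\,\big((-\vartheta)^jg\big)
\]
is the constant $\langle f,g\rangle$, as one sees by taking $f=z^s$ and
$g=z^{-t}$. Evaluating at $a$, we get $\langle f,g\rangle=0$ whenever the
orders of vanishing of $f$ and $g$ at $a$ add up to at least $r$.
The operator $Q(\vartheta)$ is nonsingular at $a$, so vanishing to order $k$
imposes $k$ independent conditions. Thus the flags of $V_S$ and $V_{-S}$
given by order of vanishing at $a$ annihilate each other. Hence $j$ is an
order of vanishing of $x$ if and only if $r-1-j$ is not one of $x^\perp$.
This says that the types are conjugate.
\end{proof}

\begin{proposition}\label{prop:lagrangian}
Suppose $S=-S$ and $0\notin S$. Then $[f,g]:=\langle f(z),g(-z)\rangle$ is
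a symplectic form on $V_S$. If $x$ is Lagrangian for this form, then the
types of $x$ at $a$ and $-a$ are conjugate for all $a\in\CC^\times$.
\end{proposition}

\begin{proof}
The polynomial $Q'$ is odd, so $[f,g]=\sum(-1)^sQ'(s)f_sg_{-s}$ is
skew-symmetric. A subspace $x$ is Lagrangian if and only if
$x^\perp=\sigma x$. Now apply Lemma~\ref{lem:concomitant}.
\end{proof}

Take $S=\{\pm1,\dots,\pm n\}$, and multiply $V_S$ by $z^n$ to place it in
$\CC_{2n}[z]$. Here
\[
(-1)^sQ'(s)=(-1)^n\,\frac{(n+s)!\,(n-s)!}{s},
\]
so up to sign $[\cdot,\cdot]$ is the form defined in \cite[Section 3]{Pur18},
and its Lagrangian Grassmannian is $\Omega$. By
Proposition~\ref{prop:lagrangian}, the Wronskian of each point of $\Omega$
is even or odd. Since $\Omega$ is connected and contains $\CC_{n-1}[z]$, it
is always even. As $\dim\Omega=n(n+1)/2=M$, the variety $\Omega$ is a
component of $E$. It is not $\Phi$, because the monomial $z^n$ does not
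occur in any point of $\Omega$.

This also explains the choice of $S$. For any $S=-S$ consisting of $2n$
non-zero integers, the Lagrangian Grassmannian has dimension $n(n+1)/2$,
whereas the Wronskians of the appropriate parity form a projective space of
dimension $\sum_{s\in S,\,s>0}s$. The two dimensions agree only for
$S=\{\pm1,\dots,\pm n\}$.

\section{Monodromy}\label{sec:monodromy}

In this section we apply Section~\ref{sec:background} in the coordinate $u$
of \eqref{eqn:u}. Then $\sigma$ is $u\mapsto1/u$, and the roots of an even
polynomial are
\[
b_1,\dots,b_M,\ 1/b_M,\dots,1/b_1,
\]
together with a root at $u=1$ if $N$ is odd. These roots are spread when
$|b_1|\ll\dots\ll|b_M|\ll1$. Such configurations form a connected set, so
the component of $E$ containing $x_T$ depends only on $T$. Write
$T\approx T'$ if $x_T$ and $x_{T'}$ lie on the same component. The classes of
$\approx$ correspond bijectively to the components of $E$.

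Let $A$ and $B$ be the subtableaux of $T$ and $T^*$ with entries
$1,\dots,M$. They determine $T$, and we write $T=(A,B)$. Let $\lambda$ and
$\mu$ be their shapes. If $N$ is even then $\mu^\vee=\lambda$. If $N$ is odd
then $\mu^\vee$ is $\lambda$ plus one box.

We have $T\in\RST$ if and only if $B=A$. When $(d,e)=(n,n+1)$, we have
$T\in\AST$ if and only if $B=A^t$. In this rectangle,
\begin{equation}\label{eqn:staircase}
\lambda^\vee=\lambda^t\quad\Longrightarrow\quad
\lambda=\delta:=(n,n-1,\dots,1).
\end{equation}
Indeed, for $i+j=n+1$ the hypothesis says that exactly one of the boxes
$(i,j)$ and $(i,j+1)$ belongs to $\lambda$.

\begin{lemma}\label{lem:sheets}
We have $\sigma x_T=x_{T^*}$, and $x_T\in\Phi$ if and only if $T\in\RST$.
If $x_T\in\Omega$, then $A$ has shape $\delta$.
\end{lemma}

\begin{proof}
The map $u\mapsto1/u$ reverses the order of the roots and takes
$X_{\beta/\alpha}$ to $X_{\alpha^\vee/\beta^\vee}$. This gives the first
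claim, and the second follows from Lemma~\ref{lem:fixed}.

For the third, apply Theorem~\ref{thm:gluing} with an empty set inserted at
scale $1$. As the roots spread out, $x_T$ tends to $v_\lambda$, so
$v_\lambda\in\Omega$. This point has type $\lambda$ at $z=1$ and type
$\lambda^\vee$ at $z=-1$. Proposition~\ref{prop:lagrangian} and
\eqref{eqn:staircase} give $\lambda=\delta$.
\end{proof}

For $L\ge2$, let $s_{k,L}$ be the involution on standard tableaux that
exchanges $k$ and $k+1$ if they are at distance $L$, and does nothing
otherwise. The product $t_k:=\prod_Ls_{k,L}$ exchanges $k$ and $k+1$ whenever
they are not adjacent. Such permutations go back to Eisenbud and Harris
\cite{EH87}, and were realized as monodromy of the Wronski map in
\cite{Pur10}. We need loops that stay within $P$.

Suppose $\nu/\kappa$ consists of two boxes at distance $L\ge2$, and let
$\alpha,\beta$ be the two intermediate partitions. Then $X_{\nu/\kappa}$ is
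the quadric $p_\alpha p_\beta=p_\kappa p_\nu$ in $\PP^3$, and
$\Delta_\alpha\Delta_\beta=(1-L^{-2})\Delta_\kappa\Delta_\nu$. Normalize
$\Delta_\nu p_\nu=1$. By \eqref{eqn:plucker}, the points of
$X_{\nu/\kappa}(\{a_1,a_2\})$ are the solutions
$(\xi,\eta)=(\Delta_\alpha p_\alpha,\Delta_\beta p_\beta)$ of
\begin{equation}\label{eqn:twobox}
\xi+\eta=-(a_1+a_2),\qquad \xi\eta=(1-L^{-2})\,a_1a_2.
\end{equation}
For two adjacent boxes there is a single point.

\begin{lemma}\label{lem:loops}
For $k<M$ and $L\ge2$ we have $(A,B)\approx(s_{k,L}A,\,s_{k,L}B)$.
If $N$ is even, then also $T\approx t_MT$.
\end{lemma}

\begin{proof}
Put $\rho:=a_1/a_2$. The discriminant of \eqref{eqn:twobox} is
$a_2^2\big(\rho^2-(2-4L^{-2})\rho+1\big)$. For each $L$ it has two simple
zeros on $|\rho|=1$, and different values of $L$ give different zeros. Only
finitely many $L$ occur. So there is a loop in the $\rho$-plane, based near
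$0$, that encircles one zero for the given $L$ and does not encircle $0$,
$1$ or any other zero. It exchanges the two points of a two-box fibre exactly
when the boxes are at distance $L$.

Let $b_k/b_{k+1}$ traverse this loop, keeping all other ratios very small.
The pair of roots $1/b_{k+1},1/b_k$ has the same ratio. By
Theorem~\ref{thm:gluing}, the monodromy is $s_{k,L}s_{N-k,L}$, which acts as
$s_{k,L}$ on both $A$ and $B$.

If $N$ is even, the middle roots $b_M,1/b_M$ have ratio $b_M^2$. The loop
lifts to a loop in $b_M$, with monodromy $s_{M,L}$. Take the product over $L$.
\end{proof}

\begin{lemma}\label{lem:triple}
Suppose $N$ is odd. If $T$ and $T'$ differ by an elementary dual equivalence
on $M,M+1,M+2$, then $T\approx T'$.
\end{lemma}

\begin{proof}
Take $0<b_1<\dots<b_M<1$ and let $b_M\to1$. By Theorem~\ref{thm:dual}, $x_T$
and $x_{T'}$ have a common limit $x$, of type $(2,1)$ at $u=1$. It suffices
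to show that $E$ is smooth at $x$. Let $w:=\Wr(x)$. We show that the image of
the differential of $\Wr$ at $x$, together with the tangent space of $P$,
spans $\CC_N[u]$ modulo $w$.

Let $a$ be one of the $N-3$ simple roots of $w$. By Theorem~\ref{thm:MTV},
some tangent vector at $x$ is transverse to $X_{(1)}(a)$ and tangent to the
Schubert varieties at the other roots. Its image is divisible by $w/(u-a)$
and does not vanish at $a$. These images and $w$ span all multiples of
$(u-1)^3$ in $\CC_N[u]$.

Next choose a basis $f_1,\dots,f_d$ of $x$ with orders of vanishing
$0,1,\dots,d-3,\,d-1,\,d+1$ at $u=1$. Perturbing $f_d$ by $(u-1)^{d-2}$ or by
$(u-1)^d$ changes $w$ by a polynomial that vanishes at $1$ to order exactly
$0$ or $2$, respectively. Finally, the line of polynomials
$(u^2-su+1)\,w/(u-1)^2$ lies in $P$. Its tangent direction $uw/(u-1)^2$
vanishes to order exactly $1$. Together these vectors span.
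\end{proof}

\section{Pairs of tableaux}\label{sec:pairs}

Consider pairs $(A,B)$ of standard tableaux of straight shapes, each with
$m$ boxes. Let $G_m$ be the group generated by the $s_{k,L}$ with $k<m$,
acting on both tableaux at once. It commutes with transposing either
tableau, and it is transitive on single tableaux of a given shape.
Call a pair \defn{linked} if $B=A$ or $B=A^t$. This property is
$G_m$-invariant.

Let $A^-$ be $A$ with the entry $m$ deleted. If the \defn{restriction}
$(A^-,B^-)$ is unlinked, then so is $(A,B)$. The only partitions with one
standard tableau are rows and columns, and the only ones with two are
$(2,1)$ and $(2,2)$. Hence:

\begin{lemma}\label{lem:exist}
Two partitions $\alpha,\beta$ of $m$ are the shapes of an unlinked pair
unless each is a row or a column, or $\alpha=\beta\in\{(2,1),(2,2)\}$.
\end{lemma}

The next result is contained in a theorem of Liao and Rybnikov
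\cite[Section 4]{LR}, who use only the $t_k$. We follow their plan of
inducting on the position of the largest entry. The finer moves $s_{k,L}$
permit a short proof, which we include.

\begin{proposition}\label{prop:pairs}
If $\lambda,\mu\vdash m$ are not both hooks, then all unlinked pairs of
shape $(\lambda,\mu)$ lie in one $G_m$-orbit.
\end{proposition}

\begin{proof}
Call a pair \defn{good} if it is unlinked and its shapes are not both hooks.
We may transpose either tableau or interchange the two, and we assume that
$\lambda$ is not a hook.

If $m=4$, then $\lambda=(2,2)$, and we may take $\mu$ to be $(4)$ or $(3,1)$.
Move $B$ to the tableau whose first row begins $1,2,3$. Then $t_2$ fixes $B$
and exchanges the two possibilities for $A$. Now let $m\ge5$, and use
induction.

\medskip\noindent
\emph{Step 1. The orbit of a good pair contains a pair with good restriction.}

Suppose first that the restriction is linked, say $A^-=B^-$. Then $m$ occupies
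different boxes of $A$ and $B$. Some corner of $A^-$ is not adjacent to both of
these boxes. Use $G_{m-1}$ to put $m-1$ in that corner, and apply $t_{m-1}$. The
new restrictions agree on $1,\dots,m-2$ and differ at $m-1$, so they are unlinked.

It remains to treat the case where $A^-$ and $B^-$ are both hooks. Then $m$ is in
box $(2,2)$ of $A$, and after transposing we have $L:=\lambda_1-1\ge2$. Put $m-1$
at the end of the first row of $A$, and apply $s_{m-1,L}$. The new $A^-$ is not a
hook, so we are done unless the new restriction is linked.

If it is linked, then $B$ was changed too. So $B$ had $m$ in box $(2,2)$ and,
after transposing $B$, had $m-1$ in box $(1,L+1)$. Thus $\mu=\lambda$. Since
$A\ne B$, the new restrictions must be transposes of each other. Their common
shape is then self-conjugate, so the first column of $\lambda$ has length $L$.

Return to the pair before the last move. The sets of entries in the first rows
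of $A^-$ and $B^-$ are distinct and of equal size, and $t_2,\dots,t_{m-2}$ act
on them as adjacent transpositions. We can therefore put $m-1$ in the first row
of $A$ and in the first column of $B$. In $B$ it is then at distance $L-1$ from
$m$. Now $s_{m-1,L}$ changes only $A$, and the resulting restriction is good.

\medskip\noindent
\emph{Step 2. All pairs with good restriction lie in one orbit.}

Let $\calG$ be the set of pairs of corners $(p,q)$ of $(\lambda,\mu)$ for which
there is a good pair of shape $(\lambda-p,\mu-q)$. By induction, the pairs with
good restriction and with $m$ in position $(p,q)$ lie in one orbit. Write
$(p,q)\sim(p',q')$ if the two orbits agree.

Let $m=5$, so that we may take $\lambda=(3,2)$. If $\mu$ is not a hook, we may
take $\mu=\lambda$. Then $\calG$ consists of the two pairs of distinct corners,
and $t_4$ connects them. If $\mu$ is a hook, then $\calG$ consists of the pairs
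with $p=(1,3)$. Two corners of $\mu$ are at distance $4$, whereas those of
$\lambda$ are at distance $2$, so $s_{4,4}$ connects these pairs.

Let $m\ge6$. Now $(p,q)\in\calG$ exactly when $\lambda-p$ and $\mu-q$ are not
both hooks. Some $\lambda-p$ is not a hook, so $\calG$ is connected by steps that
change one coordinate. It thus suffices to prove that $(p,q)\sim(p',q)$ whenever
both lie in $\calG$. The argument will not use the assumption on $\lambda$, so it
applies to either coordinate. Let $L$ be the distance between $p$ and $p'$, and
put $\alpha:=\lambda-p-p'$.

Assume first that $\alpha\ne(2,2)$. Let $(p,r)\in\calG$, and let $r'$ be a corner
of $\mu-r$. The shapes $\alpha$ and $\mu-r-r'$ are not both rows or columns, so
Lemma~\ref{lem:exist} gives an unlinked pair with these shapes. Extend it by
putting $m-1$ in $(p',r')$ and $m$ in $(p,r)$, and apply $s_{m-1,L}$. Provided the
right-hand side lies in $\calG$, this shows:
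\begin{enumerate}[(a)]
\item $(p,r)\sim(p',r)$, if $r$ and $r'$ are not at distance $L$;
\item $(p,r)\sim(p',r')$, if they are.
\end{enumerate}
By (a), we may suppose that every corner of $\mu-q$ is at distance $L$ from $q$.
Let $q'$ be one of them; it is also a corner of $\mu$. Either $\mu-q$ is a
rectangle, or it has two corners with $q$ midway between them in content.
Accordingly, $\mu-q'$ has a corner at distance $1$ or $2L$ from $q'$.

Next, $(p,q')$ and $(p',q')$ lie in $\calG$. This is clear if $\mu-q$ is a hook,
since then $\lambda-p$ and $\lambda-p'$ are not. Otherwise it is enough to see
that $q'\ne(2,2)$. In the rectangular case this holds because $m\ge6$. In the
two-corner case it holds because $q$ is outside the first row and column.
Using (b), (a) and (b), we get
\[
(p,q)\sim(p',q')\sim(p,q')\sim(p',q).
\]

Finally, if $\alpha=(2,2)$, then $\lambda=(3,2,1)$ and $L=4$. If $\mu-q$ is not
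a hook, pass through the third corner of $\lambda$, using the case just proved.
If $\mu-q$ is a hook, it has five boxes and so has a corner $q'$ that is not at
distance $4$ from $q$. The shape $\mu-q-q'$ is a hook, so the argument for (a)
applies.
\end{proof}

\section{The third component}\label{sec:third}

We return to tableaux $T=(A,B)$ of the rectangle, and call the pair of shapes
$(\lambda,\mu)$ the \defn{profile} of $T$. By Lemma~\ref{lem:loops}, each
$G_M$-orbit lies in one class of $\approx$.

\begin{lemma}\label{lem:sameprofile}
Unlinked tableaux with the same profile are equivalent.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:pairs}, we may assume that $\lambda$ and $\mu$ are hooks.
Then $(2,2)\notin\lambda$ and $(d-1,e-1)\in\mu^\vee$, which forces $d=2$ or
$d=e=3$. In these cases $\lambda=\mu$, and up to conjugation this shape is $(M)$
or $(M-1,1)$. The first has no unlinked pairs. On tableaux of the second, the
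$t_k$ generate the full symmetric group, which is transitive on pairs of distinct
tableaux.
\end{proof}

\begin{lemma}\label{lem:unlinked}
All unlinked tableaux are equivalent. If $d\ge3$, every profile is the profile of
an unlinked tableau.
\end{lemma}

\begin{proof}
Suppose $N$ is even, so that the profile is determined by $\lambda$. Any two
partitions of $M$ in the rectangle are connected by moving one box at a time.
Let $\lambda$ and $\lambda'$ differ by such a move. An unlinked pair of shape
$\big(\lambda\cap\lambda',(\lambda\cup\lambda')^\vee\big)$ extends to two unlinked
tableaux, with profiles given by $\lambda$ and $\lambda'$. They are exchanged by
$t_M$, so they are equivalent.

By Lemma~\ref{lem:exist}, such a pair exists if $M-1>\max(e,4)$, and this holds
for $d\ge3$. For $d=2$, the possible $\lambda$ form a path
$(e),(e-1,1),(e-2,2),\dots$, and both shapes in the $k$th step are $(e-k,k-1)$.
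The required pair exists unless $k=1$ or $(e,k)=(4,2)$. In those cases the step
leads to an end of the path, $(e)$ or $(2,2)$, at which there are no unlinked
tableaux. Lemma~\ref{lem:sameprofile} completes this case.

Suppose $N$ is odd, so that a profile is a pair $\lambda\subset\nu:=\mu^\vee$
differing by one box. Any two such pairs are connected by steps that change only
$\lambda$ or only $\nu$. Since $T\mapsto T^*$ is induced by $\sigma$, it respects
$\approx$, and we need only consider steps of the first kind.

So let $\lambda=\nu-b$ and $\lambda'=\nu-p$. There is a box $q$ of the rectangle,
addable to $\nu$, whose content is between $c(p)$ and $c(b)$. Take an unlinked
pair of shape $\big(\nu-p-b,(\nu+q)^\vee\big)$, and put $M,M+1,M+2$ in $p,b,q$.
The elementary dual equivalence exchanges $M$ and $M+1$. By
Lemma~\ref{lem:triple}, we obtain equivalent unlinked tableaux with the two
profiles.

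Again the required pair exists if $M-1>\max(e,4)$, which leaves only $d=e=3$.
There $\nu-p-b=(2,1)$, and the pair exists unless $\nu=(3,1,1)$. In that case
$\mu=(2,2)$ while $\lambda$ and $\lambda'$ are hooks. Every tableau with either
profile is then unlinked, so any pair will do.
\end{proof}

The following lemma is the reason that $\Omega$ has no counterpart for other
rectangles.

\begin{lemma}\label{lem:escape}
If $e\ne d+1$, every tableau of the form $(A,A^t)$ is equivalent to an unlinked one.
\end{lemma}

\begin{proof}
If $M$ is in box $p=(i,j)$, then $N+1-M$ is in box $q=(d+1-j,\,e+1-i)$, so
\begin{equation}\label{eqn:glide}
c(q)=c(p)+e-d.
\end{equation}
These entries differ by $1$ or $2$, so $e\ne d$. Hence $e-d\ge2$, and $M\ge4$.
The moves below do not change $A^-$ and $B^-=(A^-)^t$, which are different
tableaux. So they cannot produce an equal pair, and it suffices to destroy the
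relation $B=A^t$.

If $N$ is even, then $t_M$ exchanges the entries in $p$ and $q$, and the result
violates \eqref{eqn:glide}.

If $N$ is odd, let $b$ be the box of $M+1$. Using $G_M$, we can take $p$ to be any
corner of $\lambda$, or take $q$ to be any box of the rectangle addable to
$\lambda+b$. If $b$ is not in the first row, take $p$ in the row above $b$. Then
$c(b)<c(p)<c(q)$. If $b$ is in the first row, take $q$ in the second row. Then
$c(p)<c(q)<c(b)$. In both cases the elementary dual equivalence on $M,M+1,M+2$ is
defined, and it changes exactly one of $A$ and $B$. Apply Lemma~\ref{lem:triple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Section~\ref{sec:special} that $E$ is reduced, and that $\Phi$ and (when
$e=d+1$) $\Omega$ are distinct components. By Lemma~\ref{lem:sheets}, the class of
$\Phi$ is $\RST$.

Put $\mathcal R:=\SYT\setminus(\RST\cup\AST)$. By Lemmas~\ref{lem:unlinked}
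and~\ref{lem:escape}, all elements of $\mathcal R$ are equivalent. The set
$\mathcal R$ is empty for $(d,e)=(2,2)$ and $(2,3)$, by inspection. Otherwise it is
non-empty: use Lemma~\ref{lem:unlinked} if $d\ge3$, and the shape $(e-1,1)$ if $d=2$.

If $e\ne d+1$ we are done. If $e=d+1$, then $\AST$ is a single $G_M$-orbit, by
\eqref{eqn:staircase}. For $d\ge3$, the set $\mathcal R$ contains tableaux with
$\lambda\ne\delta$, so by Lemma~\ref{lem:sheets} it does not meet the class of
$\Omega$. Hence the class of $\Omega$ is $\AST$. If $\mathcal R$ is non-empty, it
is the only other class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tableaux}]
Rescaling $z$ preserves each component of $E$, so we may assume that $\Gamma$ is
the unit circle or the real line. Each component is finite and surjective over the
smooth variety $P$, so it maps openly to $P$. Its points over $h$ are therefore
exactly the limits of its points along any path tending to $h$. Thus we may assume
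that $h$ is general among the even polynomials with roots on $\Gamma$.

On the unit circle, the roots can be spread out along the imaginary $u$-axis
through even configurations, and the fibres stay reduced by Theorem~\ref{thm:MTV}.
The second row of the table is then the description of the classes just proved.

On the real line, the entry for $\Omega$ is part of Theorem~\ref{thm:purbhoo}, and
the entry for $R$ follows from the other two. For $\Phi$, deform the roots to
$\pm a_1,\dots,\pm a_M$ with $0<a_1\ll\dots\ll a_M$, keeping the root $\infty$ if
$N$ is odd. Apply Theorem~\ref{thm:gluing} in the coordinate $z$, with each
$\bolda_i=\{1,-1\}$. The involution $\sigma$ acts separately on each two-box fibre.
It fixes the single point belonging to two adjacent boxes. For non-adjacent boxes
it negates $(\xi,\eta)$ in \eqref{eqn:twobox}, and so it exchanges the two points.
Hence $x_T$ is fixed if and only if $T\in\DOM$, and Lemma~\ref{lem:fixed} applies.
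\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Such a subvariety has dimension $M$, so it is a component of $E$. It is not $\Phi$,
which has Picard rank $2$. It remains to show that $R$ is singular for $n\ge3$.

Work in the coordinate $u$, and let $\lambda$ be obtained from $\delta$ by moving
the box in the last row to the second row. The point $v_\lambda$ has Wronskian
$u^M$, so it lies in $E$. It is not in $\Phi$, since $\lambda\ne\lambda^\vee$, and
it is not in $\Omega$, by \eqref{eqn:staircase}. So $E=R$ near $v_\lambda$.

Write $\Wr(x)=\sum w_iu^i$. Then $E$ is defined by the $M$ equations
$w_{M-k}=w_{M+k}$, for $1\le k\le M$. By \eqref{eqn:plucker}, the $k$th equation has
zero differential at $v_\lambda$ unless $k=|i-j|$ for some $i\in J(\lambda)$ and
$j\in\{0,\dots,2n\}\setminus J(\lambda)$. If $n\ge4$, then $k=M>2n$ is not of this
form. If $n=3$, then $J(\lambda)=\{0,4,5\}$, and $k=5$ is not of this form. Hence
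the tangent space of $R$ at $v_\lambda$ has dimension greater than $M$.
\end{proof}

\section{Miscellaneous remarks}\label{sec:remarks}

Theorem~\ref{thm:main} is special to symmetry of order $2$. For order $4$ there are
exceptional components in the square Grassmannians as well. Let $d=e=n$ be even.
Taking $S=\{0,\dots,2n-1\}$ in Lemma~\ref{lem:concomitant}, and multiplying $V_{-S}$
by $z^{2n-1}$, gives a symplectic form on $\CC_{2n-1}[z]$ that pairs even polynomials
with odd ones. The map $\omega:f(z)\mapsto f(\sqrt{-1}\,z)$ preserves this form up to
a scalar. For an $\frac n2$-dimensional space $U$ of even polynomials, let $U'$ be the
space of odd polynomials orthogonal to $U$, and put $x:=U\oplus\omega U'$. Then
\[
x^\perp=\omega U\oplus U'=\omega x,
\]
so the roots of $\Wr(x)$ are invariant under multiplication by $\sqrt{-1}$. These
points form a copy of $\Gr(\frac n2,n)$ that contains $\CC_{n-1}[z]$, so their
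Wronskians lie in $\CC[z^4]$. This copy has dimension $N/4$, so it is a component of
the locus where $\Wr(x)\in\CC[z^4]$. Its general point is not fixed by $\omega$.

We have not classified the components for symmetries of order greater than $2$. Our
method uses the fact that an involution can be written as $u\mapsto1/u$, so that all
the roots can be spread out. This is not possible for a rotation of higher order.

One case of order $2$ also remains. If $N$ is odd, the map $z\mapsto1/z$ interchanges
even and odd polynomials, so Theorem~\ref{thm:main} describes the locus of odd
Wronskians too. If $N$ is even, an odd Wronskian vanishes at both fixed points of
$\sigma$, and the middle of the tableau has two boxes.
Proposition~\ref{prop:pairs} still applies, but one needs a replacement for
Lemma~\ref{lem:triple}. We leave this case open, together with the analogous problem
for other Schubert varieties.

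\end{document}
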